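# The sharp rapid decay exponent of mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrstock and Minsky proved that mapping class groups have the rapid decay property. We determine the optimal polynomial in this inequality, up to a multiplicative constant, for all mapping class groups of surfaces of positive complexity, including braid groups. The upper bound is a case of a new estimate for all hierarchically hyperbolic groups. That estimate is also sharp for all right-angled Artin and Coxeter groups.

## 1. Introduction

Let $G$ be a finitely generated group with word length $|\cdot|$, left-invariant word metric $d$, balls $B_r$, and left regular representation $\lambda$. For $r\ge1$ put
$$R_G(r)=\sup\{\|\lambda(f)\| : \operatorname{supp}f\subset B_r,\ \|f\|_2=1\}.$$
The group has *rapid decay* (RD) if $R_G$ is polynomially bounded. We write $\asymp$ for equality up to positive multiplicative constants.

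### Previous results

Haagerup [Ha] proved RD for free groups. Behrstock and Minsky [BM] proved it for the mapping class group of a surface of genus $g$ with $p$ punctures. They bound the number of possible centroids along a side of a triangle by $O(r^\xi)$, where $\xi=3g-3+p$. Sapir's corrected form of the centroid criterion [Sap] turns this into
$$R_G(r)=O(r^{3\xi/2}).$$
To my knowledge this is the best previous exponent for general $\xi$.

RD was later extended to coarse median groups of finite rank by Bowditch [Bo] (see also [Sap]), and thereby to hierarchically hyperbolic groups [BHS]. Santos [San] recently proved operator-valued inequalities for coarse median groups. These bound $\|\lambda(f)\|$ by operator norms of spherical blocks of $\lambda(f)$, and do not determine $R_G$.

The optimal exponent is $n/2$ for groups of polynomial growth of degree $n$ (see [N1]). It is $3/2$ for non-elementary hyperbolic groups, by Nica [N2], which covers $\xi=1$. Chatterji's survey [Ch] points out the interest of finding optimal exponents, and that the usual methods give poor ones.

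### New results

**Theorem A.** *Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures and $b$ boundary components, and suppose $\xi=3g-3+p+b\ge1$. Let $G=\operatorname{Mod}(S)$, with the boundary fixed pointwise. Then*
$$R_G(r)\asymp r^{\alpha},\qquad \alpha=\frac{\xi+b}{2}+\Big\lceil\frac{\xi}{2}\Big\rceil .$$
*Moreover, an inequality $\|\lambda(f)\|\le C\|(1+|\cdot|)^sf\|_2$ holds on $\mathbb CG$ if and only if $s>\alpha$.*

In the setting of [BM], where $b=0$, the optimal exponent is therefore $\xi$ for even $\xi$ and $\xi+\frac12$ for odd $\xi$. This is smaller than $3\xi/2$ for every $\xi\ge2$. For the braid group on $n\ge3$ strands, the exponent is $n-1$ for odd $n$ and $n-\frac32$ for even $n$.

The upper bound comes from a general theorem. Let $(G,\mathfrak S)$ be a hierarchically hyperbolic group, with hyperbolic spaces $\mathcal CU$ indexed by the *domains* $U\in\mathfrak S$. Define

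- $\deg U=0$ if $\mathcal CU$ is bounded;
- $\deg U=1$ if $\mathcal CU$ is quasi-isometric to $\mathbb R$ and $\mathcal CV$ is bounded for all $V\sqsubsetneq U$;
- $\deg U=3$ otherwise.

Let $D$ be the maximum of $\sum_{U\in\mathcal O}\deg U$ over all families $\mathcal O$ of pairwise orthogonal domains.

**Theorem B.** *Every hierarchically hyperbolic group satisfies $R_G(r)=O(r^{D/2})$.*

We do not claim that this is sharp for every hierarchical structure. It is sharp for mapping class groups and in the following cases.

**Theorem C.** *Let $G$ be a finitely generated right-angled Artin or right-angled Coxeter group. Then $R_G(r)\asymp r^{\beta/2}$, where*
$$\beta=\max\{3k+l: F_2^k\times\mathbb Z^l\text{ embeds in }G\}.$$

### Method

Counting centroids amounts to giving equal weight to all candidate centroids along a side of a triangle. We use non-uniform weights and estimate the product of the weights from the three sides. The saving occurs because a centroid cannot have very small weight for all three sides at once. At each scale between $1$ and $r$, the domains responsible for the main loss are pairwise orthogonal, and a domain $U$ affects at most $\deg U$ sides.

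## 2. Background

We use the definition of a hierarchically hyperbolic group from [BHS]. Two distinct domains are nested ($\sqsubsetneq$), orthogonal ($\perp$) or transverse ($\pitchfork$), and there is a unique maximal domain. Each $\mathcal CU$ is a hyperbolic geodesic space with a projection $\pi_U:G\to\mathcal CU$. If $V\sqsubsetneq U$ or $V\pitchfork U$, there is a nonempty, uniformly bounded set $\rho^V_U\subset\mathcal CU$.

The group $G$ acts on $\mathfrak S$ with finitely many orbits, preserving the three relations. It acts compatibly by isometries $\mathcal CU\to\mathcal C(gU)$, and $\pi$ and $\rho$ may be taken to be equivariant [DHS, §2.1]. We make the projections point-valued by choosing $o_V\in\pi_V(1)$ for every $V$ and replacing $\pi_U(g)$ by $g\,o_{g^{-1}U}$. This preserves equivariance.

For mapping class groups of surfaces without boundary, the domains are the essential subsurfaces, $\mathcal CU$ is the curve graph, and orthogonality is disjointness. This structure comes from work of Masur–Minsky and Behrstock; see [BHS, §11].

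We write $d_U$ for the distance in $\mathcal CU$, and suppress $\pi_U$ in its arguments. We write $[x,y]_U$ for any geodesic from $\pi_Ux$ to $\pi_Uy$, and $a_+=\max(a,0)$.

There are positive integers $E,N,C_0$ such that the following hold for all $x,y,z\in G$.

**(H1)** Every $[x,y]_U$ lies in the $E$-neighbourhood of $\pi_U(G)$.

**(H2)** A set of domains containing no transverse pair has at most $N$ elements.

**(H3)** If $U\pitchfork V$, then $\rho^V_U$ lies in the $E$-ball about $\pi_Ux$, or $\rho^U_V$ lies in the $E$-ball about $\pi_Vx$.

**(H4)** If $W\sqsubseteq V\sqsubsetneq U$, then $\operatorname{diam}(\rho^W_U\cup\rho^V_U)\le E$.

**(H5)** If $V\sqsubsetneq U$ and $d_V(x,y)>E$, then $\rho^V_U$ lies in the $E$-neighbourhood of every $[x,y]_U$.

**(H6)** For each $U$ there are at most $E\,d_U(x,y)+E$ domains $T_i\sqsubsetneq U$ such that every $V\sqsubsetneq U$ with $d_V(x,y)>E$ is nested in some $T_i$.

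**(H7)** The distance $d(x,y)$ is bounded in terms of $\sup_Ud_U(x,y)$.

**(H8)** $1+\sum_U(d_U(x,y)-E)_+\le C_0\max(1,d(x,y))$.

**(H9)** Define the *hull*
$$H(x,y)=\{m\in G:\ \text{for all }U,\ \pi_Um\text{ is within }E\text{ of every }[x,y]_U\}.$$
Then $H(x,y)\cap H(y,z)\cap H(z,x)\neq\emptyset$. We call its points *centroids* of $x,y,z$.

Here (H1) and (H3)–(H7) are standard forms of the axioms in [BHS, Definition 1.1]; in particular (H5) combines bounded geodesic image with consistency. Property (H2) is [BHS, Lemma 2.2], and (H8) is half of the distance formula [BHS, Theorem 4.5]. Property (H9) is the centroid construction of [BM], generalized in [BHS, Lemma 2.6 and Theorem 3.1]. We need no equivariant choice of centroid.

We record some consequences of the triangle inequality. If $q\in\mathcal CU$ is within $E$ of $[x,y]_U$, then
$$d_U(x,q)\le d_U(x,y)+E,\qquad d_U(x,q)+d_U(q,y)\le d_U(x,y)+2E.\tag{1}$$
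In particular hulls are finite, by (H7) and (H8). If $m$ is a centroid of $x,y,z$, then (1) gives
$$d_U(x,m)\le\tfrac12\big(d_U(x,y)+d_U(x,z)-d_U(y,z)\big)+2E\le d_U\big(x,[y,z]_U\big)+2E.\tag{2}$$

The spaces $\mathcal CU$ have finitely many isometry types. We can therefore fix $K\ge10E$ such that:

- if $\deg U=0$, then $\operatorname{diam}\mathcal CU\le K$;
- if $\deg U=1$, then among any three points of $\mathcal CU$, one is within $K-2E$ of a geodesic joining the other two.

For $m\in H(x,y)$, define the set of *interior domains*
$$I_{xy}(m)=\{U: d_U(x,m)>K\text{ and }d_U(y,m)>K\}.$$
By (1), these domains satisfy $d_U(x,y)>2K-2E$. So by (H8) they all belong to a finite set depending only on $x,y$.

## 3. A weighted centroid criterion

The following is a weighted version of the criteria of Chatterji–Ruane, Druţu–Sapir and Sapir; see [Sap].

**Lemma 1.** *Fix $r$. Suppose numbers $w_{xy}(m)\ge0$, for $x,y,m\in G$, satisfy:*

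1. *$w_{gx,gy}(gm)=w_{xy}(m)$ for all $g\in G$;*
2. *$\sum_m w_{xy}(m)\le A$ for all $x,y$;*
3. *for all $x,y,z$ with $d(x,y)\le r$, some $m$ satisfies $w_{xy}(m)w_{yz}(m)w_{zx}(m)\ge B^{-1}$.*

*Then $R_G(r)\le (A^3B)^{1/2}$.*

*Proof.* By duality it suffices to show
$$\sum_{abc=1}f_1(a)f_2(b)f_3(c)\le(A^3B)^{1/2}\prod_i\|f_i\|_2$$
for finitely supported $f_i\ge0$ with $\operatorname{supp}f_1\subset B_r$.

Put $M_i(x,y)=f_i(x^{-1}y)\,w_{xy}(1)^{1/2}$. The Hilbert–Schmidt norm of this matrix satisfies
$$\|M_i\|_{HS}^2=\sum_af_i(a)^2\sum_xw_{1,a}(x^{-1})\le A\|f_i\|_2^2.$$

Given $abc=1$ with $|a|\le r$, choose $m$ for the triple $(1,a,ab)$, and put $(x,y,z)=m^{-1}(1,a,ab)$. Then
$$f_1(a)f_2(b)f_3(c)\le B^{1/2}M_1(x,y)M_2(y,z)M_3(z,x).$$
The triple $(x,y,z)$ determines $(a,b,c)$. So the sum is at most
$$B^{1/2}\operatorname{Tr}(M_1M_2M_3)\le B^{1/2}\prod_i\|M_i\|_{HS}.\qquad\square$$

## 4. Summing over a hull

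The next lemma is analogous to Watanabe's uniform local finiteness theorem for curve graphs [W].

**Lemma 2.** *For each $L\ge5E$ there is $A(L)$ with the following property. If $Z\subset H(x,y)$, and for every $U$ the set $\pi_U(Z)$ is covered by three sets of diameter at most $L$, then $|Z|\le A(L)$.*

*Proof.* We first prove a claim.

*Claim.* There is $k=k(L)$ such that, whenever $Z'\subset H(x,y)$ and $\operatorname{diam}\pi_U(Z')\le L$, there are at most $k$ domains $T_i\sqsubsetneq U$ with this property: every $V\sqsubsetneq U$ with $\operatorname{diam}\pi_V(Z')>L$ is nested in some $T_i$.

We may assume $Z'\ne\emptyset$. Let $\gamma:[0,\ell]\to\mathcal CU$ be a geodesic from $\pi_Ux$ to $\pi_Uy$. Choose $t_0$ with $\gamma(t_0)$ within $E$ of a point of $\pi_U(Z')$, and put $L'=2L+5E$.

If $t_0\le L'$, let $x'=x$. Otherwise use (H1) to choose $x'\in G$ with $\pi_Ux'$ within $E$ of $\gamma(t_0-L')$. Define $y'$ symmetrically, using $\gamma(t_0+L')$. Then $d_U(x',y')\le2L'+2E$.

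Suppose $V\sqsubsetneq U$ and $d_V(z,z')>L$ for some $z,z'\in Z'$. Both $\pi_Vz$ and $\pi_Vz'$ are within $E$ of $[x,y]_V$, so $d_V(x,y)>3E$. Take $q\in\rho^V_U$. By (H5), $q$ is within $E$ of $[z,z']_U$, hence within $2L+2E$ of $\gamma(t_0)$.

If $t_0>L'$, then
$$d_U(x,q)\ge t_0-2L-2E,\qquad d_U(x,x')\le t_0-2L-4E.$$
So $q$ is not within $E$ of $[x,x']_U$, and (H5) gives $d_V(x,x')\le E$. This bound is trivial if $t_0\le L'$. Symmetrically $d_V(y,y')\le E$. Hence $d_V(x',y')>E$, and (H6) for $x',y'$ proves the claim.

Let $\operatorname{lev}(U)$ be the largest cardinality of a nested chain with top element $U$. By (H2), $1\le\operatorname{lev}(U)\le N$. Put $n_1=3$ and $n_{i+1}=3n_i^k$, taking $k\ge1$. We show by induction that if $\operatorname{lev}(U)\le i$, then $Z$ has a partition into at most $n_i$ parts, each projecting to diameter at most $L$ in every $V\sqsubseteq U$.

First split $Z$ into three parts whose projections to $\mathcal CU$ have diameter at most $L$. This settles $i=1$. For $i>1$, apply the claim to each part $Z'$, and cut $Z'$ by the common refinement of the partitions already obtained for its domains $T_j$. This completes the induction.

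Now take $U$ to be the maximal domain. By (H7), each part has diameter in $G$, and hence cardinality, bounded in terms of $L$. $\square$

**Lemma 3.** *There is a constant $A$ with the following property. Let $x,y\in G$. For each $U$, let $p_U:\mathbb Z\to[0,1]$ satisfy $\sum_jp_U(j)\le1$. Then*
$$\sum_{m\in H(x,y)}\ \prod_{U\in I_{xy}(m)}p_U\big(\lfloor d_U(x,m)\rfloor\big)\le A.$$

*Proof.* Only finitely many domains occur. Increasing the $p_U$, we may assume they are probability distributions. Choose independent random integers $J_U$ with laws $p_U$. The sum is the expected cardinality of
$$Z=\{m\in H(x,y):\lfloor d_U(x,m)\rfloor=J_U\text{ for all }U\in I_{xy}(m)\}.$$

Fix $U$, and let $m\in Z$. If $U\notin I_{xy}(m)$, then $\pi_Um$ lies in the $K$-ball about $\pi_Ux$ or about $\pi_Uy$. Otherwise $\pi_Um$ is within $E$ of a fixed geodesic $[x,y]_U$, and $J_U\le d_U(x,m)<J_U+1$. Such points form a set of diameter at most $4E+1$. So Lemma 2 gives $|Z|\le A(2K)$ for every outcome. $\square$

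## 5. The interior domains of a triangle

Fix $x,y,z\in G$ and a centroid $m$. The letter $e$ ranges over the three *sides* $xy$, $yz$, $zx$. Write $I_e=I_e(m)$ and $\mathcal L=\bigcup_eI_e$. Thus $U\in\mathcal L$ exactly when at least two of $d_U(x,m)$, $d_U(y,m)$, $d_U(z,m)$ exceed $K$.

**Lemma 4.**

*(a) No two elements of $\mathcal L$ are transverse. Hence $|\mathcal L|\le N$.*

*(b) Each domain $U$ belongs to at most $\deg U$ of the three sets $I_e$.*

*(c) If $V\in\mathcal L$ and $W\sqsubseteq V\sqsubsetneq U$, then $\rho^W_U$ lies in the $4E$-ball about $\pi_Um$.*

*(d) If $V\sqsubsetneq U$ and some $q\in\rho^V_U$ satisfies $d_U(x,q)<d_U(x,m)-3E$, then $d_V(y,z)\le E$. The same holds with $x,y,z$ permuted.*

*Proof.* (a) Let $U\pitchfork V$. Two of $x,y,z$ satisfy the same alternative in (H3). After renaming, $d_U(x,y)\le2E$. By (1), $d_U(x,m)$ and $d_U(y,m)$ are at most $3E$, so $U\notin\mathcal L$.

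(b) This is clear if $\deg U$ is $0$ or $3$. If $\deg U=1$, then by (2) and the choice of $K$, one of the three vertices projects within $K$ of $\pi_Um$. This excludes two of the sides.

(c) Say $d_V(x,m),d_V(y,m)>K$, and let $q\in\rho^V_U$. By (H5) and (1),
$$d_U(x,q)+d_U(q,m)\le d_U(x,m)+2E,\qquad d_U(y,q)+d_U(q,m)\le d_U(y,m)+2E.$$
Adding these and applying (1) to $m$ gives $d_U(x,y)+2d_U(q,m)\le d_U(x,y)+6E$. So $d_U(q,m)\le3E$. Now apply (H4).

(d) If $d_V(y,z)>E$, then $q$ is within $E$ of $[y,z]_U$ by (H5). Then (2) gives $d_U(x,m)\le d_U(x,q)+3E$, a contradiction. $\square$

## 6. Proof of Theorem B

Fix $r\ge1$, and put
$$M=C_0r,\qquad \Theta=NE,\qquad \varepsilon=\frac1{3N},\qquad \theta(U)=E\,(N+1-\operatorname{lev}(U)).$$
Then $E\le\theta(U)\le\Theta$, and $\theta(V)\ge\theta(U)+E$ whenever $V\sqsubsetneq U$. These level-dependent thresholds will absorb additive errors.

### 6.1. The weights

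For $x,y\in G$ define the *size* of a domain $U$ by
$$s_{xy}(U)=1+\sum_{V\sqsubseteq U}\big(d_V(x,y)-\theta(U)\big)_+.$$
It is symmetric in $x,y$. It is also monotone: $V\sqsubseteq U$ implies $s_{xy}(V)\le s_{xy}(U)$. By (H8), $s_{xy}(U)\le M$ if $d(x,y)\le r$. Also,
$$d_U(x,y)+\sum_{V\sqsubsetneq U}\big(d_V(x,y)-\theta(U)\big)_+\le s_{xy}(U)-1+\Theta\le\Theta\,s_{xy}(U).\tag{3}$$

Define a measure $\mu=\mu_{xy,U}$ on $\mathbb R$ as the sum of:

- Lebesgue measure on $[0,d_U(x,y)]$;
- for each $V\sqsubsetneq U$, an atom of mass $\big(d_V(x,y)-\theta(U)-E\big)_+$ at the point $\inf_{q\in\rho^V_U}d_U(x,q)$.

By (3), its total mass is at most $\Theta s_{xy}(U)$. For $j\in\mathbb Z$ put
$$\mu_j^-=\mu\big((-\infty,j-10E)\big),\quad \mu^0_j=\mu\big([j-10E,j+10E]\big),\quad \mu_j^+=\mu\big((j+10E,\infty)\big).$$
Let $\bar s=\min(s_{xy}(U),M)$, and for $v\ge0$ let
$$\phi(v)=\min\Big(1,\frac{v}{2\Theta\bar s}\Big)^{\varepsilon}.$$
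Define
$$p_{xy,U}(j)=\frac{1}{40E+2}\sum_{\pm}\Big(\phi(\mu_j^\pm+\mu_j^0)-\phi(\mu_j^\pm)\Big).$$

The function $\phi$ is nondecreasing with values in $[0,1]$, and
$$\mu_j^-+\mu^0_j\le\mu^-_{j+20E+1},\qquad \mu_j^++\mu_j^0\le\mu^+_{j-20E-1}.$$
So, for each sign, the sum of the bracketed terms over a residue class modulo $20E+1$ is at most $1$, by telescoping. Hence $\sum_jp_{xy,U}(j)\le1$.

Finally, set
$$w_{xy}(m)=\prod_{U\in I_{xy}(m)}p_{xy,U}\big(\lfloor d_U(x,m)\rfloor\big)\quad\text{for }m\in H(x,y),$$
and $w_{xy}(m)=0$ otherwise. These weights are $G$-invariant. By Lemma 3, $\sum_mw_{xy}(m)\le A$ with $A$ independent of $r$. It remains to check condition 3 of Lemma 1.

### 6.2. Estimating one factor

Let $d(x,y)\le r$, let $z$ be arbitrary, and let $m$ be a centroid of $x,y,z$. Use the notation of Section 5, and put
$$t(U)=\min_e s_e(U),\qquad \sigma_e(U)=\max\big(\{1\}\cup\{s_e(V):V\in\mathcal L,\ V\sqsubsetneq U\}\big).$$
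The function $t$ is monotone under nesting, $t(U)\le M$, and $\sigma_e(U)\le s_e(U)$. From now on we use $d(x,y)\le r$ only through $t(U)\le M$, so the three sides play symmetric roles.

**Lemma 5.** *Let $U\in I_{xy}$, $j=\lfloor d_U(x,m)\rfloor$ and $\mu=\mu_{xy,U}$. Then*
$$\mu^0_j\ge\sigma_{xy}(U),\qquad \min(\mu_j^-,\mu_j^+)\le\Theta\,t(U).$$

*Proof.* By (1), $d_U(x,y)\ge d_U(x,m)+K-2E\ge j+1$. So Lebesgue measure contributes at least $1$ to $\mu_j^0$.

Let $V\in\mathcal L$ with $V\sqsubsetneq U$. By Lemma 4(c), the atom of each $W\sqsubseteq V$ lies in $[j-10E,j+10E]$. Its mass is at least $(d_W(x,y)-\theta(V))_+$. Hence $\mu_j^0\ge s_{xy}(V)$, which proves the first inequality.

Next consider $\mu_j^-$. Its Lebesgue part is at most $(j-10E)_+\le d_U(x,z)$, by (1). If the atom of $V$ lies to the left of $j-10E$, then Lemma 4(d) gives $d_V(y,z)\le E$. The mass of this atom is then at most $(d_V(x,z)-\theta(U))_+$. So (3) gives $\mu_j^-\le\Theta s_{xz}(U)$.

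Now consider $\mu^+_j$. Its Lebesgue part is at most $(d_U(y,m)+1-10E)_+\le d_U(y,z)$. Suppose the atom of $V$ has positive mass and lies to the right of $j+10E$. By (H5), any $q\in\rho^V_U$ is within $E$ of $[x,y]_U$. So (1) gives
$$d_U(y,q)\le d_U(x,y)+2E-(j+10E)<d_U(y,m)-3E.$$
Lemma 4(d) gives $d_V(x,z)\le E$, and the mass is at most $(d_V(y,z)-\theta(U))_+$. Hence $\mu_j^+\le\Theta s_{yz}(U)$.

Both $\mu_j^\pm$ are also at most $\Theta s_{xy}(U)$. The second inequality follows. $\square$

Define $c_U(\tau)=1$ for $\tau\le t(U)$, and $c_U(\tau)=\varepsilon$ for $\tau>t(U)$.

**Lemma 6.** *There is a constant $C_1>0$, independent of $r$ and of the triangle, such that the factor $p$ of $w_e(m)$ corresponding to $U\in I_e$ satisfies*
$$-\log p\le C_1+\int_{\min(\sigma_e(U),M)}^{\min(s_e(U),M)}c_U(\tau)\,\frac{d\tau}{\tau}.$$

*Proof.* By symmetry take $e=xy$. Put
$$a=\min(\mu_j^-,\mu_j^+),\qquad \bar\sigma=\min(\sigma_e(U),M),\qquad u=\max(t(U),\bar\sigma).$$
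Then $\bar\sigma\le u\le\bar s$. Lemma 5 gives $\mu^0_j\ge\bar\sigma$ and $a+\bar\sigma\le2\Theta u$. On $(0,2\Theta u)$ we have $\phi'\ge\frac{\varepsilon}{2\Theta u}(u/\bar s)^\varepsilon$. Therefore
$$(40E+2)\,p\ \ge\ \phi(a+\bar\sigma)-\phi(a)\ \ge\ \frac{\varepsilon}{2\Theta}\cdot\frac{\bar\sigma}{u}\Big(\frac u{\bar s}\Big)^{\varepsilon}.$$
The integral in the statement equals $\log(u/\bar\sigma)+\varepsilon\log(\bar s/u)$, so the lemma follows. $\square$

### 6.3. Adding the three sides

Fix $\tau\in(1,M]$. Call a pair $(e,U)$ *active* if
$$U\in I_e\quad\text{and}\quad\sigma_e(U)<\tau\le s_e(U).$$

**Lemma 7.** $\displaystyle\sum_{(e,U)\text{ active}}c_U(\tau)\le D$.

*Proof.* Call an active pair *heavy* if $\tau\le t(U)$, and *light* otherwise. Heavy pairs contribute $1$ each, and light pairs contribute $\varepsilon$ each. Let $\mathcal O$ be the set of domains occurring in heavy pairs.

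Suppose $U,U'\in\mathcal O$ with $U'\sqsubsetneq U$. Then $\sigma_e(U)\ge s_e(U')\ge\tau$ for every $e$, so no pair $(e,U)$ is active. This is a contradiction. By Lemma 4(a), $\mathcal O$ is therefore pairwise orthogonal. By Lemma 4(b), the number of heavy pairs is at most $\sum_{U\in\mathcal O}\deg U\le D$. If there are no light pairs, we are done.

Otherwise let $(e,V)$ be a light pair, so that $t(V)<\tau\le s_e(V)$. By Lemma 4(b), $\deg V\ge1$. Since $t$ is monotone, no element of $\mathcal O$ is nested in or equal to $V$. By Lemma 4(a), there are two cases.

- *$V$ is orthogonal to every element of $\mathcal O$.* Then $\sum_{U\in\mathcal O}\deg U\le D-\deg V\le D-1$.
- *$V\sqsubsetneq U$ for some $U\in\mathcal O$.* Both $\mathcal CU$ and $\mathcal CV$ are unbounded, so $\deg U=3$. But $\sigma_e(U)\ge s_e(V)\ge\tau$, so $(e,U)$ is not active. Thus $U$ occurs in at most $2=\deg U-1$ heavy pairs.

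In both cases there are at most $D-1$ heavy pairs. There are at most $3N$ light pairs, and together they contribute at most $3N\varepsilon=1$. $\square$

The product $w_{xy}(m)w_{yz}(m)w_{zx}(m)$ has at most $3N$ factors. Lemmas 6 and 7 give
$$-\log\big(w_{xy}(m)w_{yz}(m)w_{zx}(m)\big)\le3NC_1+\int_1^M D\,\frac{d\tau}\tau=3NC_1+D\log(C_0r).$$
So Lemma 1 applies with $B=O(r^D)$. This proves Theorem B. $\square$

## 7. Lower bounds

The lower bounds come from classical harmonic analysis on free groups.

**Lemma 8.** *Suppose a finitely generated group $G$ contains $P=F_2^k\times\mathbb Z^l$, and $\beta=3k+l\ge1$. Then $R_G(r)\ge c\,r^{\beta/2}$ for some $c>0$. Moreover, no inequality $\|\lambda(f)\|\le C\|(1+|\cdot|)^{\beta/2}f\|_2$ holds on $\mathbb CG$.*

*Proof.* The Harish-Chandra function of $F_2$ takes the value $(1+n/2)3^{-n/2}$ on reduced words of length $n$. It is a pointwise limit of coefficients $\langle\lambda(\cdot)v,v\rangle$ with $\|v\|_2=1$; see [FP]. The same is true of the constant function $1$ on $\mathbb Z$.

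Let $\Xi$ be the product of these functions over the factors of $P$. The restriction of $\lambda_G$ to $P$ is a multiple of $\lambda_P$. Taking tensor products of the vectors $v$, we obtain
$$\|\lambda_G(f)\|\ge\sum_{h\in P}f(h)\Xi(h)\tag{4}$$
for every finitely supported $f\ge0$ on $P$.

Let $\ell(h)$ be the maximum of the word lengths of the coordinates of $h\in P$. Then $|h|\le C'\ell(h)$ for a constant $C'$. The sphere of radius $n\ge1$ in $F_2$ has $4\cdot3^{n-1}$ elements, so
$$\sum_{\ell(h)\le n}\Xi(h)^2\asymp n^\beta.\tag{5}$$
Taking $f=\Xi\,1_{\{\ell\le n\}}$ in (4) gives $\|\lambda(f)\|/\|f\|_2\ge\|f\|_2\asymp n^{\beta/2}$. This proves the first assertion.

For the second, put
$$f_n=\Xi\,(1+\ell)^{-\beta}1_{\{\ell\le n\}},\qquad \Sigma_n=\sum_{\ell(h)\le n}\Xi(h)^2(1+\ell(h))^{-\beta}.$$
Then $\|\lambda(f_n)\|\ge\Sigma_n$, while $\|(1+|\cdot|)^{\beta/2}f_n\|_2=O(\Sigma_n^{1/2})$. By (5) and summation by parts, $\Sigma_n\to\infty$. $\square$

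## 8. Proofs of Theorems A and C

### Theorem A: upper bound when $b=0$

Use the standard structure on $\operatorname{Mod}(S)$. The domains with unbounded curve graph are the annuli and the connected subsurfaces of complexity at least $1$. An annulus has no properly nested domain, and its curve graph is a quasi-line. So annuli have degree $1$.

Consider an orthogonal family of $l$ annuli and $k$ connected subsurfaces $U_1,\dots,U_k$ of complexity at least $1$. Choose an essential non-peripheral curve in each $U_i$. These curves and the cores of the annuli are pairwise disjoint and non-isotopic. Hence $k+l\le\xi$.

Let $\Delta$ be the multicurve formed by the isotopy classes of essential boundary curves of the $U_i$. Its complement has at least $k$ components, so $|\Delta|\ge k-1$. Adding the $k$ chosen curves to $\Delta$ shows that $2k-1\le\xi$, that is, $k\le\lceil\xi/2\rceil$.

Thus $3k+l\le\xi+2\lceil\xi/2\rceil$, so $D\le2\alpha$. Theorem B gives $R_G(r)=O(r^\alpha)$.

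### Theorem A: upper bound when $b>0$

Cap each boundary component with a once-punctured disc. The resulting surface $\hat S$ has the same $\xi$. We obtain a homomorphism $\psi:G\to\hat G=\operatorname{Mod}(\hat S)$, whose kernel $Z\cong\mathbb Z^b$ is generated by the boundary twists [FM, §3.6].

The subgroup $Z$ is undistorted in $G$. To see this, glue a one-holed torus to each boundary component of $S$. The twists about the former boundary curves generate an undistorted $\mathbb Z^b$ in the mapping class group of the larger surface [FLM], and the homomorphism from $G$ to that group is Lipschitz. Consequently each fibre of $\psi$ meets $B_r$ in at most $|Z\cap B_{2r}|=O(r^b)$ points.

Let $\operatorname{supp}f\subset B_r$ and $v\in\ell^2(G)$. For $h\in\hat G$ put
$$\bar f(h)=\|f|_{\psi^{-1}(h)}\|_1,\qquad \tilde v(h)=\|v|_{\psi^{-1}(h)}\|_2.$$
Minkowski's inequality gives $\widetilde{f*v}\le\bar f*\tilde v$ pointwise. Hence $\|\lambda_G(f)\|\le\|\lambda_{\hat G}(\bar f)\|$.

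The function $\bar f$ is supported in a ball of radius $O(r)$. By Cauchy–Schwarz, $\|\bar f\|_2=O(r^{b/2})\|f\|_2$. The case $b=0$, applied to $\hat G$, now gives $R_G(r)=O(r^\alpha)$.

### Theorem A: lower bound

We first find $k=\lceil\xi/2\rceil$ disjoint essential subsurfaces $U_i$ of complexity $1$. Put $n=g+p+b$. Since $\xi\ge1$ we have $n\ge2$, and $k=g+\lfloor(n-2)/2\rfloor$.

If $n=2$, then $S$ is a torus with one puncture or boundary component, or a closed surface of genus two, and the assertion is clear. If $n\ge3$, cut off $g$ one-holed tori. What remains is a chain of $n-2$ pairs of pants. Pairing consecutive pants gives $\lfloor(n-2)/2\rfloor$ four-holed spheres, as required.

Extend the essential boundary curves of the $U_i$ to a pants decomposition. Exactly $k$ of its $\xi$ curves are non-peripheral in some $U_i$. The twists about the other curves and about the components of $\partial S$ generate $\mathbb Z^l$, where $l=\xi-k+b$. In each $U_i$, the twists about two curves with intersection number at least $2$ generate $F_2$. For both facts see [FM, Chapter 3].

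These subgroups commute with each other, so we obtain a homomorphism $F_2^k\times\mathbb Z^l\to G$. Its kernel is normal and meets each $F_2$ factor trivially, so it centralizes each of these factors. It therefore lies in $\mathbb Z^l$, and hence is trivial. Since $3k+l=2\alpha$, Lemma 8 gives $R_G(r)\ge cr^\alpha$.

### Theorem A: the Sobolev inequality

Lemma 8 shows that the inequality fails for $s=\alpha$, and hence for all $s\le\alpha$. For $s>\alpha$, let $f_i$ be the restriction of $f$ to $\{h:2^i\le1+|h|<2^{i+1}\}$. The upper bound and Cauchy–Schwarz give
$$\|\lambda(f)\|\le C\sum_{i\ge0}2^{i\alpha}\|f_i\|_2\le C\Big(\sum_{i\ge0}2^{2i(\alpha-s)}\Big)^{1/2}\|(1+|\cdot|)^sf\|_2.$$
This completes the proof of Theorem A. $\square$

### Theorem C

Let $\Gamma$ be the defining graph. We use the structure of Berlyne and Russell [BR] on graph products. It is a hierarchically hyperbolic group structure here, because the vertex groups are $\mathbb Z$ or $\mathbb Z/2$. It has the following description.

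- The domains are parallelism classes of cosets $g\langle\Lambda\rangle$, where $\Lambda\subset\Gamma$ is a nonempty induced subgraph.
- Proper nesting implies proper inclusion of the subgraphs. Orthogonality implies that the subgraphs are disjoint and span a join.
- If $\Lambda$ is a single vertex, the associated space is the Cayley graph of the vertex group. Otherwise it is the Cayley graph of $\langle\Lambda\rangle$ with respect to the union of the subgroups $\langle\Omega\rangle$ with $\Omega\subsetneq\Lambda$. In particular it is bounded when $\Lambda$ is a nontrivial join.

Take an orthogonal family of domains of positive degree whose degrees sum to $D$, and let $\Lambda_i$ be the corresponding subgraphs. Then $G$ contains $\prod_i\langle\Lambda_i\rangle$. No $\Lambda_i$ is a join, so each has connected complement graph.

Suppose $\Lambda_i$ is a single vertex in the Artin case, or two non-adjacent vertices in the Coxeter case. Then the domain has degree $1$, and $\langle\Lambda_i\rangle$ contains $\mathbb Z$.

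In every other case $\langle\Lambda_i\rangle$ contains $F_2$. In the Artin case, take two non-adjacent vertices. In the Coxeter case, $\Lambda_i$ has at least three vertices, so some vertex $v$ is non-adjacent to two others $u,u'$. Then $\langle v\rangle*\langle u,u'\rangle$ contains $F_2$.

Hence $G$ contains some $F_2^k\times\mathbb Z^l$ with $3k+l\ge D$. Conversely, Theorem B and Lemma 8 show that every such subgroup has $3k+l\le D$. Therefore $\beta=D$ and $R_G(r)\asymp r^{\beta/2}$. $\square$

## References

[BHS] J. Behrstock, M. Hagen, A. Sisto, *Hierarchically hyperbolic spaces II: combination theorems and the distance formula*, Pacific J. Math. 299 (2019); arXiv:1509.00632.

[BM] J. Behrstock, Y. Minsky, *Centroids and the rapid decay property in mapping class groups*, J. London Math. Soc. 84 (2011); arXiv:0810.1969.

[BR] D. Berlyne, J. Russell, *Hierarchical hyperbolicity of graph products*, Groups Geom. Dyn. 16 (2022); arXiv:2006.03085.

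[Bo] B. Bowditch, *Embedding median algebras in products of trees*, Geom. Dedicata 170 (2014).

[Ch] I. Chatterji, *Introduction to the rapid decay property*, arXiv:1604.06387.

[DHS] M. Durham, M. Hagen, A. Sisto, *Correction to the article "Boundaries and automorphisms of hierarchically hyperbolic spaces"*, Geom. Topol. 24 (2020).

[FLM] B. Farb, A. Lubotzky, Y. Minsky, *Rank-1 phenomena for mapping class groups*, Duke Math. J. 106 (2001).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FP] A. Figà-Talamanca, M. Picardello, *Harmonic Analysis on Free Groups*, Marcel Dekker, 1983.

[Ha] U. Haagerup, *An example of a non nuclear C\*-algebra which has the metric approximation property*, Invent. Math. 50 (1979).

[N1] B. Nica, *On the degree of rapid decay*, Proc. Amer. Math. Soc. 138 (2010); arXiv:0911.2944.

[N2] B. Nica, *On operator norms for hyperbolic groups*, arXiv:1509.08317.

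[San] P. O. Santos, *A centroid framework for operator-valued Haagerup inequalities*, arXiv:2608.26643.

[Sap] M. Sapir, *The rapid decay property and centroids in groups*, arXiv:1405.0757.

[W] Y. Watanabe, *Uniform local finiteness of the curve graph via subsurface projections*, arXiv:1312.5040.
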